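\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\cl}{cl}

\title[Blow-analytic equivalence of arrangements]
{Blow-analytic equivalence of real analytic arrangements in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to blow-analytic equivalence, in every dimension, the
products of nonsingular real analytic germs whose zero sets intersect in
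unions of nonsingular strata. A complete invariant consists of signs,
multiplicities and intersection multiplicities; for hyperplane
arrangements it is the weighted oriented matroid. The equivalences are
given by an explicit equation, and exist even when there is no
equisingular deformation between the germs.

We also show that an analytic germ blow-analytically equivalent to a
product of pairwise transversal nonsingular germs is again such a
product. In particular a germ equivalent to a normal crossing is a normal
crossing. This answers a question of Koike and Parusi\'nski.
\end{abstract}

\maketitle

By the theorem of Burau \cite{burau} and Zariski \cite{zariski}, a complex
plane curve germ is determined topologically by its branches and their
intersection numbers. Koike and Parusi\'nski \cite{KP} found the real
version of this theorem: two variable real analytic function germs are
classified, up to Kuo's blow-analytic equivalence, by a tree recording
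signs and orders of contact. Their proof depends on the fact that a real
modification of a surface is a sequence of point blowings-up. In more
variables they left open even the simplest case: is a germ that is
blow-analytically equivalent to a normal crossing itself a normal crossing?

In this paper we answer this question and prove a classification theorem
of Burau--Zariski type in all dimensions. The germs that we treat have
nonsingular branches. These may be tangent to any order, and the singular
locus is in general of codimension two.

Call an analytic germ $f:(\R^n,0)\to(\R,0)$ \emph{split} if
\begin{equation}\label{split}
f=\omega\, f_1^{a_1}\cdots f_k^{a_k},\qquad a_i\ge 1,
\end{equation}
where $\omega$ is a unit, $f_i(0)=0$, $df_i(0)\neq0$, and the
\emph{branches} $H_i=f_i\inv(0)$ are distinct. Put $E=\{1,\dots,k\}$. A set
$I\subset E$ is \emph{independent} if the forms $df_i(0)$, $i\in I$, are
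linearly independent. Then $H_I=\bigcap_{i\in I}H_i$ is a manifold, and we
write $\cl I$ for the set of $e\in E$ such that $df_e(0)$ is in the span of
these forms. We call $f$, or the family $(f_i)$, \emph{saturated} if for
every independent $I$ and every $e\in E$
\begin{equation}\label{saturated}
f_e|_{H_I}\ \text{ is zero or a unit times a monomial in the }f_j,\
j\notin\cl I .
\end{equation}
Thus each branch either contains $H_I$ or cuts it along some of the
hypersurfaces $H_{I\cup j}$, with multiplicities. The main result is the
following.

\begin{thm}\label{main}
Let $f,g:(\R^n,0)\to(\R,0)$ be split germs, with $f$ saturated. The
following are equivalent.
\begin{enumerate}
\item $f$ and $g$ are blow-analytically equivalent.
\item $f=g\circ h$ for a homeomorphism germ $h$ such that $h$ and $h\inv$
send analytic arcs to analytic arcs.
\item $g$ is saturated, and the intersection models of $f$ and $g$ are
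isomorphic.
\end{enumerate}
If they hold, the blow-analytic homeomorphism can be chosen to preserve
the order of each factor $f_i$ along every analytic arc.
\end{thm}

The intersection model is a finite object, defined in subsection
\ref{model}. When no two branches are tangent, no hypothesis on $g$ is
needed.

\begin{thm}\label{recognition}
Let $f$ be a split germ with pairwise transversal branches, and let
$g:(\R^n,0)\to(\R,0)$ be any analytic germ. If condition {\rm(2)} above
holds, in particular if $f$ and $g$ are blow-analytically equivalent, then
$g$ is split.
\end{thm}

\begin{cor}\label{nc}
An analytic germ that is blow-analytically equivalent to a normal crossing
is a normal crossing with the same exponents.
\end{cor}

\subsection{Blow-analytic equivalence.}
A proper surjective analytic map $\mu:M\to\R^n$ from a manifold is a
\emph{real modification} if it has a complexification that is an
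isomorphism onto its image off a closed nowhere dense set. A homeomorphism
germ $h$ of $(\R^n,0)$ is \emph{blow-analytic} if
$h\circ\mu=\mu'\circ\Phi$, where $\mu,\mu'$ are real modifications and
$\Phi:(M,\mu\inv(0))\to(M',\mu'^{-1}(0))$ is an analytic isomorphism.
Following Kuo \cite{kuo}, $f$ and $g$ are \emph{blow-analytically
equivalent} if $f=g\circ h$ for such an $h$.

Real modifications lift analytic arcs \cite{KP}, so (1) implies (2). In
(2) we assume neither subanalyticity nor any bound on the Jacobian. Note
that even a blow-analytic homeomorphism may destroy tangency and send a
smooth curve to a singular one \cite{KK}.

\subsection{The intersection model.}\label{model}
For $v\in\R^E$ let $\sgn v\in\{+,0,-\}^E$ be its vector of signs. The
\emph{intersection model} of a split germ consists of:
\begin{enumerate}
\item[(a)] the exponents $a_i$ and the sign of $\omega(0)$;
\item[(b)] the set $\Sigma(f)$ of the values of $\sgn(f_1,\dots,f_k)$ taken
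in every neighbourhood of $0$;
\item[(c)] the set $\Sigma_0(f)$ of the values of
$\sgn(df_1(0),\dots,df_k(0))$, that is, the oriented matroid of the tangent
hyperplanes;
\item[(d)] the \emph{intersection multiplicities}
$\nu(I,e,j)\in\{0,1,\dots,\infty\}$, for $I$ independent, $e\in E$ and
$j\notin\cl I$. Here $\nu(I,e,j)$ is the order of $f_e|_{H_I}$ along
$H_{I\cup j}$.
\end{enumerate}
Two models are \emph{isomorphic} if they coincide after renumbering the
factors of one germ and changing the signs of some of them.

\subsection{Examples.}

\begin{example}\label{linear}
A product of real linear forms is saturated, $\Sigma=\Sigma_0$, and $\nu$ is
determined by $\Sigma_0$. Hence two such products, of the same sign, are
blow-analytically equivalent if and only if their oriented matroids,
weighted by the exponents, are isomorphic. Theorems \ref{main} and
\ref{recognition} describe the whole equivalence class of such a product
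among analytic germs.
\end{example}

\begin{example}
Suppose that any $n-1$ branches are transversal and that the $df_i(0)$ have
rank $n$. Then $f$ is saturated, and $\nu$ amounts to the intersection
numbers of the $n$-tuples of branches. For $n=3$ this covers all unions of
pairwise transversal smooth surfaces with no common tangent line.
\end{example}

\begin{example}
Let $(f_i(x))$ be saturated, and let $\zeta_1(x),\dots,\zeta_l(x)$ vanish at
$0$, each difference being a unit times a monomial in the $f_i$. Then the
$f_i$ and the $z-\zeta_a$ form a saturated family in $(x,z)$. This
construction can be iterated. One step gives the quasi-ordinary germs
$x_1\cdots x_d\prod(z-\zeta_a(x))$ with real analytic roots.
\end{example}

\begin{example}
By Mn\"ev's theorem \cite{mnev} there are two arrangements of planes in
$\R^3$ that have the same oriented matroid but cannot be joined, even after
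a linear change of coordinates, by a path of arrangements with constant
matroid. Give the planes distinct exponents. The two polynomials are
blow-analytically equivalent. They are not joined by any continuous family
of germs equivalent to them, since the initial forms of such a family would
give a forbidden path.
\end{example}

\begin{example}
Let $\ell_1,\dots,\ell_9$ be linear forms on $\R^3$ realising Perles'
configuration, which has no realisation over $\Q$ \cite[5.5]{grunbaum}. Then
$\prod\ell_i^{\,i}$ is not blow-analytically equivalent to any germ with
rational Taylor coefficients. Indeed, the initial form of such a germ would
be $c\prod\ell_i'^{\,i}$, with the same matroid. The exponents being
distinct, each $\ell'_i$ would be proportional to a rational form.
\end{example}

\subsection{The construction. Earlier work.}
In three or more variables equivalences have mostly been obtained by
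trivialising a family, as in \cite{kuo,FY,PP}. Complete classifications are
known for simple singularities \cite{fichou} and Brieskorn polynomials
\cite{campesato}, for the Nash version of the equivalence with a condition
on the Jacobian.

Here no family is available. We solve instead the equation
\begin{equation}\label{moment}
\sum_{i\in E}\frac{df_i(0)}{f_i(x)}=\sum_{i\in E}\frac{df_i(0)}{g_i(y)}
\end{equation}
for $y$, and show that $x\mapsto y$ lifts to an analytic isomorphism of
resolutions. For linear $f_i$ the left side is the reciprocal map studied in
\cite{SSV}. The use of sign vectors to invert a map built from two
different subspaces comes from the generalisations of Birch's theorem in
\cite{CGS,MHR}; Lemma \ref{birch} is a variant of these. Our resolutions are
local forms of Tevelev's tropical compactifications \cite{tevelev}. That
sign data determine the topology of such spaces is familiar from
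patchworking, see \cite{RRS}. The additional points here are analyticity
and compatibility with the contractions. To prove invariance we use local
forms of the refined Fukui invariants \cite{fukui,KP}.

\subsection{Open questions.}
We do not obtain a classification of all germs. Theorem \ref{main} says
nothing about singular or non-real branches, so it does not contain the
theorem of \cite{KP}. We do not know whether Theorem \ref{recognition} holds
for saturated germs with tangent branches. The strong factorisation problem
mentioned in \cite{KP} is neither used nor solved here. For its recent
solution for projective threefolds see \cite{TZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}

\subsection{Sign vectors.}
For a linear subspace $V\subset\R^E$ put $\sgn V=\{\sgn v: v\in V\}$. We use
the following standard facts, see \cite[Chapters 3 and 4]{OM}. The set
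$\sgn V$ determines $\dim V$ and $\sgn V^\perp$. If $V$ lies in no coordinate
hyperplane, then $\sgn V$ is determined by those of its elements that have
no zero entry. The minimal supports of nonzero vectors of $V^\perp$ are the
\emph{circuits}; a circuit supports only one such vector up to scaling.

We write $\R_+$ for $(0,\infty)$. Products and quotients of vectors are
taken coordinatewise.

\begin{lem}\label{farkas}
Let $A\subset\R^J$ be a nonempty affine subspace with direction $W$. Suppose
that every nonzero $\lambda\ge0$ of minimal support in $W^\perp$ takes a
positive value on $A$. Then $A$ meets $\R_+^J$.
\end{lem}

\begin{proof}
Otherwise a separating hyperplane gives a nonzero $\lambda\geq 0$ in
$W^\perp$ with nonpositive value on $A$. But the cone
$\{\lambda\in W^\perp:\lambda\ge0\}$ is generated by its extreme rays, and
these have minimal support in $W^\perp$.
\end{proof}

\begin{lem}\label{birch}
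Let $A\subset\R^J$ be an affine subspace meeting $\R_+^J$, with direction
$W$, and let $L$ be a subspace with $\sgn L=\sgn W$. There is a unique
$u\in A\cap\R_+^J$ such that $1-1/u\perp L$. The derivative along $A$ of
these $\dim A$ equations is invertible.
\end{lem}

\begin{proof}
No nonzero vector of $L^\perp$ has its sign vector in $\sgn W=\sgn L$. If
$u,u'$ are solutions, then $1/u'-1/u\in L^\perp$ has the signs of
$u-u'\in W$, so $u=u'$. Likewise $w/u^2\in L^\perp$ with $w\in W$ forces
$w=0$. This is the statement on the derivative.

Fix $u^0\in A\cap\R_+^J$ and put $\rho=(1-\tau)/u^0+\tau$, $\tau\in[0,1]$. The
set of $\tau$ for which $\rho-1/u\perp L$ has a solution in $A\cap\R_+^J$
contains $0$, and is open by the implicit function theorem. To see that it
is closed, take a sequence of solutions. We may assume that $\sgn(u-u^0)$ is
constant and that each $u_i$ converges in $[0,\infty]$.

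Choose $\lambda\in L$ with $\sgn\lambda=\sgn(u-u^0)$. In
$\sum\lambda_i(\rho_i-1/u_i)=0$ all terms are bounded below, and a term with
$u_i\to0$ would tend to $+\infty$. So no $u_i$ tends to $0$. If the sequence
is unbounded, a limit of $u/\|u\|$ is a nonzero nonnegative vector of $W$,
supported on indices with $u_i\to\infty$. For $\lambda\in L$ with the same
signs we get $\sum\lambda_i\rho_i=0$ in the limit, which is absurd.
\end{proof}

\subsection{Circuit relations.}
Saturation makes sense for any finite family $(f_i)$ of germs with
$f_i(0)=0$ and $df_i(0)\ne0$, even if some $H_i$ coincide. It is clear from
\eqref{saturated} that for $I$ independent the family
$(f_j|_{H_I})_{j\notin\cl I}$ is again saturated. Let $V(f)\subset\R^E$ be the
image of $(df_i(0))_{i\in E}$, so that $\Sigma_0(f)=\sgn V(f)$.

If $e\in\cl I$, then $f_e|_{H_I}$ has zero differential at $0$. In this case
the monomial in \eqref{saturated} has degree at least two.

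\begin{defn}\label{concordant}
Two families $(f_i)_{i\in E}$, $(g_i)_{i\in E}$ on $(\R^n,0)$ are
\emph{concordant} if $\sgn V(f)=\sgn V(g)$ and for every circuit $C$ there are
relations
\begin{equation}\label{relation}
\sum_{i\in C}\lambda_{C,i}f_i=\delta_C(f),\qquad
\sum_{i\in C}\lambda'_{C,i}g_i=\delta_C(g).
\end{equation}
Here $\lambda_{C,i}$ and $\lambda'_{C,i}$ are units of the same sign, and
$\delta_C$ is either zero or a monic monomial of degree at least two in $k$
variables, the same in both relations.
\end{defn}

\begin{lem}\label{modelconc}
Saturated families with the same $\Sigma$, $\Sigma_0$ and $\nu$ are
concordant. In particular a saturated family is concordant with itself.
\end{lem}

\begin{proof}
Write $C=I\cup\{e\}$ with $e\notin I$, and denote the branches of $g$ by
$H'_i$. Whether $H_{I\cup j}=H_{I\cup j'}$ can be read from $\Sigma$. Choose
one index $j$ for each of these hypersurfaces of $H_I$, and let
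$\delta_C=\prod z_j^{\nu(I,e,j)}$, or $\delta_C=0$ if $f_e|_{H_I}=0$. Then
$f_e=\beta\delta_C(f)$ on $H_I$ and $g_e=\beta'\delta_C(g)$ on $H'_I$, with
units $\beta,\beta'$. If $\delta_C\ne0$, an element of $\Sigma$ that vanishes on
$I$ and nowhere outside $\cl I$ shows that $\beta$ and $\beta'$ have the same
sign. Otherwise take $\beta=\beta'=1$.

Extend $\beta$ to $\R^n$. Then $f_e/\beta-\delta_C(f)$ is in the ideal
$(f_i)_{i\in I}$, which gives the first relation. Differentiation at $0$ shows
that $(\lambda_{C,i}(0))$ is a vector of $V(f)^\perp$ supported in $C$, with
$\lambda_{C,e}=1/\beta$. So its entries are nonzero, and their signs are
determined by $\Sigma_0$ and the sign of $\beta$. The same applies to $g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of (2)$\Rightarrow$(3) of Theorem \ref{main}}\label{invariance}

Let $f=g\circ h$ be as in (2), with $f$ and $g$ split. For a set $R$ and a
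point $q$ near $0$ put
\[
m_f(R,q)=\min\ord(f\circ\gamma),
\]
where $\gamma$ runs over the analytic arcs with $\gamma(0)=q$ and
$\gamma(t)\in R$ for small $t>0$. By hypothesis
\begin{equation}\label{fukui}
m_f(R,q)=m_g(h(R),h(q)).
\end{equation}

\begin{lem}\label{signs}
After renumbering the factors of $g$ and changing their signs, we have
$\sgn g_i\circ h=\sgn f_i$ for all $i$, and the data {\rm(a), (b), (c)} of the
two models coincide.
\end{lem}

\begin{proof}
Identify $H_i$ analytically with a small ball. It is covered by the closed
sets $h\inv(H'_j)$, so $g_j\circ h$ vanishes on an open subset of $H_i$ for
some $j$. This function is analytic along the segments of the ball, hence
it vanishes on $H_i$. Applying the same argument to $h\inv$, we may renumber
so that $h(H_i)=H'_i$. Then $h$ sends the two sides of $H_i$ to the two sides
of $H'_i$, and we choose the sign of $g_i$ accordingly. This gives (b) and the
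sign of the unit.

At a point $q$ lying on $H_i$ and no other branch, $m_f(\R^n,q)=a_i$. So the
exponents agree. Finally, $\sigma\in\{+,-\}^E$ belongs to $\Sigma_0(f)$ if and
only if $m_f(\{\sgn (f_i)=\sigma\},0)=\sum a_i$. By \eqref{fukui},
$\Sigma_0(f)$ and $\Sigma_0(g)$ have the same elements without zero entry.
Hence they are equal.
\end{proof}

Fix an independent set $I$. For $q\in H_I$ let $\nu_q(i)$ be the order at $q$
of $\varphi_i=f_i|_{H_I}$. Let $C=I\cup\{e\}$ be a circuit, and let
$(\varepsilon_i)_{i\in C}$ be the signs of the linear relation among the
$df_i(0)$, $i\in C$. Put
\[
R_C=\{x:\ \varepsilon_if_i(x),\ i\in C,\text{ are nonzero and all of the same sign}\}.
\]

\begin{lem}\label{formula}
Let $f$ be any split germ and suppose that $\varphi_e\not\equiv0$. For $q\in H_I$
close to $0$ with $f_e(q)=0$,
\[
m_f(R_C,q)=\sum_{i\in E}a_i\min\{\nu_q(e),\nu_q(i)\}.
\]
\end{lem}

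\begin{proof}
Take coordinates $((f_b)_{b\in I},y)$ and write
$f_i=\sum_{b\in I}\alpha_{ib}f_b+\varphi_i(y)$. Put $\nu=\nu_q(e)\geq 1$. We have
\[
\varepsilon_e\varphi_e(y)=\varepsilon_ef_e+
\sum_{b\in I}(-\varepsilon_e\varepsilon_b\alpha_{eb})\,\varepsilon_bf_b ,
\]
and the coefficients in brackets are positive near $0$. So on $R_C$ each
$|f_b|$, $b\in C$, is bounded by a constant times $|\varphi_e(y)|$. Along an arc
in $R_C$ starting at $q$ we thus have $\ord f_b\ge\nu$ for $b\in C$, and hence
$\ord f_i\ge\min\{\nu,\nu_q(i)\}$ for all $i$.

To obtain equality take the arc $y=y(q)+t\eta$, $f_b=\theta_bt^\nu$ for $b\in I$.
Here $\eta$ is generic, and $\theta$ is small and generic, with each
$\varepsilon_b\theta_b$ of the sign of $\varepsilon_e\varphi_e(y(t))$ for $t>0$.
This arc lies in $R_C$. If $\nu_q(i)\le\nu$, then $\ord f_i=\nu_q(i)$, as $\theta$
is small. If $\nu_q(i)>\nu$, then $d\varphi_i(q)=0$ while $df_i(q)\ne0$. So some
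$\alpha_{ib}(q)$ is nonzero, and $\ord f_i=\nu$, as $\theta$ is generic.
\end{proof}

\begin{prop}\label{samemonomial}
Suppose that $f$ is saturated. Let $I$ be independent and $e\in E$. If
$f_e|_{H_I}$ is zero, so is $g_e|_{H'_I}$. If $f_e|_{H_I}$ is a unit times a
monomial $\delta(f)$ as in \eqref{saturated}, then $g_e|_{H'_I}$ is a unit times
$\delta(g)$.
\end{prop}

\begin{proof}
We use induction on $|I|$. Put $\psi_i=g_i|_{H'_I}$. By Lemma \ref{signs},
$\varphi_i\equiv0$ if and only if $\psi_i\equiv0$. The remaining indices $i$ are of
three kinds:
\[
\text{(i) } i\notin\cl I;\qquad \text{(ii) } I\cup\{i\}\text{ is a circuit};\qquad
\text{(iii) } i\in\cl I_0\text{ for some }I_0\subsetneq I .
\]
In case (iii), apply the inductive assumption to $I_0$ and restrict to $H_I$
and $H'_I$. We find that $\varphi_i$ and $\psi_i$ are units times the same
monomial, of degree at least two, in the $\varphi_j$ and the $\psi_j$
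respectively. Each $\varphi_j$ that occurs has smaller order at $0$ than
$\varphi_i$. Repeating this, we obtain:
\begin{itemize}
\item[$(*)$] $\varphi_i$ and $\psi_i$ are units times the same monomial in the
functions of kinds (i) and (ii).
\end{itemize}

Let $q\in H_I$ be close to $0$, and let $\nu'_q(i)$ be the order of $\psi_i$ at
$h(q)$. We claim that $\nu_q(i)=\nu'_q(i)$ for all $i$. For kind (i) both numbers
are $1$ if $f_i(q)=0$, and $0$ otherwise. By $(*)$ it remains to treat kind (ii).

Suppose that the claim fails. Among the indices of kind (ii) with
$\nu_q(c)\ne\nu'_q(c)$, choose $c$ with $m=\min\{\nu_q(c),\nu'_q(c)\}$ least. Then
$m\ge1$, because the zero sets correspond. By the choice of $c$ and by $(*)$,
\[
\min\{m,\nu_q(i)\}=\min\{m,\nu'_q(i)\}\quad\text{for all }i\in E.
\]
Let $C=I\cup\{c\}$. By Lemma \ref{signs}, $h$ sends $R_C$ to the corresponding set
$R'_C$ for $g$. If $\nu_q(c)=m<\nu'_q(c)$, Lemma \ref{formula} gives
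\[
m_f(R_C,q)=\sum a_i\min\{m,\nu'_q(i)\}
<\sum a_i\min\{\nu'_q(c),\nu'_q(i)\}=m_g(R'_C,h(q)),
\]
the inequality being strict at $i=c$. This contradicts \eqref{fukui}. The case
$\nu'_q(c)=m$ is symmetric, and the claim is proved.

Applied at generic points of the $H_{I\cup j}$, the claim shows that $\psi_e$
vanishes along each $H'_{I\cup j}$ to the same order as $\delta(g)$. So $\delta(g)$
divides $\psi_e$ on $H'_I$. Applied at $q=0$, it shows that both have the same
order at the origin. Hence the quotient is a unit.
\end{proof}

By Proposition \ref{samemonomial}, $g$ is saturated and has the same
intersection multiplicities as $f$. With Lemma \ref{signs} this proves
(2)$\Rightarrow$(3).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolution spaces}\label{resolution}

Let $(f_i)_{i\in E}$ be a saturated family, with relations \eqref{relation}, and
let $r=\dim V(f)$. Choose linear functions $s=(s_1,\dots,s_{n-r})$ such that
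\[
\iota=((f_i)_{i\in E},s):(\R^n,0)\to(\R^E\times\R^{n-r},0)
\]
is an embedding. We denote the coordinates of the target by $(z,s)$, and extend
the units in \eqref{relation} to analytic functions of $(z,s)$.

Consider the Laurent monomials $z_i/z_j$ and $\delta_C(z)/z_j$, where
$\delta_C\neq 0$. Choose a unimodular fan subdividing the positive orthant such that
the exponent of each of these monomials has constant sign on each cone. Let
$\pi:X\to\R^E\times\R^{n-r}$ be the corresponding real toric modification, multiplied
by $\R^{n-r}$. At every point of $X$ each of our monomials, or its inverse, is
regular. The group $T=\R_+^E$ acts on $X$.

Let $M\subset X$ be the closure of the part of the image of $\iota$ where all
$z_i\ne0$. Put
\[
\mu=\iota\inv\circ\pi:M\to\R^n,\qquad Z=\mu\inv(0),\qquad
D=\mu\inv\Big(\bigcup H_i\Big).
\]
The map $\mu$ is proper and surjective, and is an isomorphism off $D$. We work
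with germs along the compact set $Z$.

\subsection{Levels.}
Fix $p\in Z$. There is a partition $E=E_1\cup\dots\cup E_m$ into \emph{levels} with
the following property. For $i\in E_{l'}$ and $j\in E_l$, the function $z_i/z_j$ is a
unit at $p$ if $l'=l$, and is regular and vanishes at $p$ if $l'>l$. We say that the
levels with small index are \emph{earlier}; they contain the larger functions. Write
$E_{\ge l}$ and $E_{>l}$ for the obvious unions.

\begin{lem}\label{levels}
Let $C\subset E_{\ge l}$ be a circuit and $j\in C\cap E_l$. Then $\delta_C(z)/z_j$ is
regular at $p$. If it does not vanish at $p$, then $\delta_C$ involves only variables
from levels earlier than $E_l$.
\end{lem}

\begin{proof}
By \eqref{relation} the monomial $\delta_C/z_j$ is bounded on $M\setminus D$ near $p$.
So its inverse cannot vanish at $p$, and it is regular. Suppose that it is a unit and
that $z_i$ divides $\delta_C$. Since $\deg\delta_C\ge2$, the monomial $\delta_C/z_i$
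vanishes at $p$. Hence so does $z_j/z_i=(z_j/\delta_C)(\delta_C/z_i)$.
\end{proof}

Choose a maximal independent set $B$ such that $B\cap E_{\ge l}$ is maximal
independent in $E_{\ge l}$ for every $l$. For $j\in E_l\setminus B$, the circuit
$C_j\subset B\cup\{j\}$ lies in $E_{\ge l}$. Its relation can be written
\begin{equation}\label{equations}
z_j=\sum_{b\in C_j\cap B}\alpha_{jb}z_b+\beta_j\delta_j(z),\qquad j\notin B,
\end{equation}
where $\delta_j=\delta_{C_j}$ and $\alpha_{jb},\beta_j$ are units. These $k-r$ equations
have independent differentials at $0$, so they define the image of $\iota$.

\begin{prop}\label{smooth}
$M$ is a manifold, $\mu$ is a real modification, and $D$ is a normal crossing divisor.
At $p$, each $f_i\circ\mu$ is a unit times a monomial, and the forms $dz_b/z_b$,
$b\in B$, together with the $ds_a$ form a basis of logarithmic $1$-forms on $(M,D)$.
\end{prop}

\begin{proof}
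Divide \eqref{equations} by $z_j$. By Lemma \ref{levels} we get equations
\[
G_j=\sum\alpha_{jb}\,z_b/z_j+\beta_j\,\delta_j/z_j-1=0,
\]
which are analytic on $X$ near $p$. The fields $z_i\partial/\partial z_i$ extend to $X$
and are tangent to the orbits. Their derivatives of the coefficients
$\alpha_{jb},\beta_j$ vanish at $p$, since $z(p)=0$. By Lemma \ref{levels} and
$G_j(p)=0$, the matrix $(z_i\partial G_j/\partial z_i)(p)$, $i,j\notin B$, has diagonal
entries $-1$. An off-diagonal entry can be nonzero only if $i$ is in an earlier level
than $j$. So this matrix is invertible.

Therefore $\{G_j=0\}$ is an $n$-dimensional manifold near $p$, transversal to the toric
strata. Its points with all $z_i\ne0$ are dense in it, so it coincides with $M$. The
assertions on $D$, on the $f_i\circ\mu$ and on logarithmic forms follow. In the complex
toric variety the same equations define a complexification of $M$. It is mapped
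isomorphically onto its image off the toric boundary, so $\mu$ is a real modification.
\end{proof}

\subsection{Limits of subspaces.}\label{limits}
Let $L\subset\R^E$ be a linear subspace. Where all $z_i\neq0$, consider the family of
subspaces $z\inv L=\{v/z:v\in L\}$. It extends to an analytic family $p\mapsto L_p$
near $Z$.

Indeed, fix $p\in Z$ and indices $j_l\in E_l$, and let $L_l$ be the set of vectors of
$L$ that vanish on $E_{>l}$. For $v\in L_l$ the vector $z_{j_l}v/z$ is analytic near $p$,
and its value at $p$ is supported on $E_l$. A basis of $L$ adapted to the filtration
$(L_l)$ gives in this way a local frame. Moreover
\begin{equation}\label{graded}
L_p=\bigoplus_l L_{p,l},\qquad L_{p,l}\subset\R^{E_l},
\end{equation}
where $L_{p,l}$ is the projection of $L_l$ to $\R^{E_l}$, with the $i$-th coordinate
multiplied by $(z_{j_l}/z_i)(p)\ne0$. In particular $\sgn L_{p,l}$ depends only on $p$
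and $\sgn L$. We also have $L_{u\cdot p}=u\inv L_p$ for $u\in T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing blow-analytic equivalence}\label{construction}

Let $(f_i)$ and $(g_i)$ be concordant saturated families. They have the same monomials
$\delta_C$, so we may use the same $X$ for both. Objects associated to $g$ are marked by
a prime. Fix a subspace $L$ with
\[
\sgn L=\sgn V(f)=\sgn V(g).
\]
We look for a point $y$ with $s'(y)=s(x)$ and $g_i(y)=u_if_i(x)$, where $u\in T$, such
that $(1/f_i(x)-1/g_i(y))_i\perp L$. For $L=V(f)$ this is \eqref{moment}.

\begin{prop}\label{solve}
There is an analytic map $u:(M,Z)\to T$ such that
\begin{equation}\label{conditions}
u(p)\cdot p\in M',\qquad 1-1/u(p)\perp L_p .
\end{equation}
For every compact $K\subset T$ there is a neighbourhood of $Z$ on which no element of
$K$ other than $u(p)$ satisfies \eqref{conditions}.
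\end{prop}

\begin{proof}
Fix $p\in Z$, with its levels and the set $B$. Substitute $uz$ for $z$ in the equations
\eqref{equations} of $g$ and divide by $z_j$:
\begin{equation}\label{usystem}
u_j=\sum_b\alpha'_{jb}(uz,s)\,\frac{z_b}{z_j}\,u_b
+\beta'_j(uz,s)\,\frac{\delta_j(z)}{z_j}\,\delta_j(u),\qquad j\notin B .
\end{equation}
This system is analytic on $M\times\R^E$ near $\{p\}\times\R^E$. By Lemma \ref{levels},
at $p$ it is triangular. For $j\in E_l$ the right side is a linear form in the $u_b$,
$b\in B\cap E_l$, plus a constant times a monomial in the variables of earlier levels.
Hence its solutions form a manifold $N$, on which the point of $M$ and $(u_b)_{b\in B}$
are coordinates. In particular the points lying over $M\setminus D$ are dense in $N$. It
follows that for $u\in T$ and $\tilde p\in M$ near $p$, we have $(\tilde p,u)\in N$ if and
only if $u\cdot\tilde p\in M'$.

We now solve \eqref{conditions} at $p$, level by level. Suppose that positive values of
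the $u_i$, $i\in E_1\cup\dots\cup E_{l-1}$, have been chosen and satisfy
\eqref{usystem}. The equations with $j\in E_l$ define a nonempty affine subspace
$A\subset\R^{E_l}$. The space $V(g)$ is given by $v_j=\sum_b\alpha'_{jb}(0)v_b$, so the
direction of $A$ is $W=V(g)_{p,l}$. By subsection \ref{limits}, $\sgn W=\sgn L_{p,l}$.

\smallskip
\emph{Claim: $A$ meets the positive orthant.}
Let $\lambda\ge0$ be a nonzero vector of minimal support in $W^\perp$. Its support is a
circuit of the matroid on $E_l$ obtained by restricting to $E_{\ge l}$ and contracting
$E_{>l}$. So it has the form $C\cap E_l$ for a circuit $C\subset E_{\ge l}$. Pick
$j\in C\cap E_l$ and put
\[
c_i=(z_i/z_j)(p)\ne0\quad(i\in C\cap E_l),\qquad c=(\delta_C/z_j)(p).
\]
The relation \eqref{relation} of $g$, evaluated at $uz$ and divided by $z_j$, holds on $N$
by density. Every point of $A$ extends to a point of $N$ over $p$. Therefore on $A$
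\begin{equation}\label{leading}
\sum_{i\in C\cap E_l}\lambda'_{C,i}(0)\,c_i\,u_i=c\,\delta_C(u).
\end{equation}
By Lemma \ref{levels} the right side is a constant, and it has the sign of $c$. So the
linear form on the left lies in $W^\perp$ and is proportional to $\lambda$. Its
coefficients thus have a common sign $\varepsilon$. The relation of $f$, divided by $z_j$
and evaluated at $p$, reads
\[
\sum_{i\in C\cap E_l}\lambda_{C,i}(0)\,c_i=c .
\]
By concordance all terms on the left have sign $\varepsilon$, and hence so has $c$. Now
\eqref{leading} shows that $\lambda$ is positive on $A$. The claim follows from Lemma
\ref{farkas}.

\smallskip
By \eqref{graded}, the second condition of \eqref{conditions} splits at $p$ into one
condition for each level. By the claim and Lemma \ref{birch}, the condition of level $l$
has a unique positive solution on $A$, and this solution is nondegenerate. By induction
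on $l$, \eqref{conditions} has a unique solution $u\in T$ at $p$. The Jacobian with
respect to $u$ of the whole system is block triangular with invertible diagonal blocks.
So the solution extends analytically to a neighbourhood of $p$, and is locally unique.
Since $Z$ and $K$ are compact and the conditions are closed, these local solutions glue
and have the stated uniqueness.
\end{proof}

\begin{prop}\label{descends}
The map $\Phi(p)=u(p)\cdot p$ is an analytic isomorphism $(M,Z)\to(M',Z')$. It satisfies
$g_i\circ\mu'\circ\Phi=u_i\cdot f_i\circ\mu$, and it induces a homeomorphism germ of
$(\R^n,0)$.
\end{prop}

\begin{proof}
The formula for $g_i$ is clear. Exchanging $f$ and $g$, with the same $L$, gives an
analytic map $\Psi:(M',Z')\to(M,Z)$. At $p'=\Phi(p)$ the vector $v=1/u(p)$ satisfies
$v\cdot p'\in M$ and $1-1/v\perp u(p)\inv L_p=L_{p'}$. By uniqueness $\Psi(p')=p$. By
symmetry $\Phi$ and $\Psi$ are mutually inverse.

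We show that $\Phi$ sends fibres of $\mu$ into fibres of $\mu'$. Let
$\mu(p_1)=\mu(p_2)=x$ be close to $0$ and put $y_a=\mu'(\Phi(p_a))$. Let $I$ be a maximal
independent subset of $\{i:f_i(x)=0\}$, and let $J=E\setminus\cl I$. Then
$y_1,y_2\in H'_I$ and $s'(y_1)=s'(y_2)$. For $i\in J$ the numbers $f_i(x)$, $g_i(y_1)$,
$g_i(y_2)$ are nonzero, and their ratios lie in a fixed compact subset of $\R_+$.

Let $L^I$ be the space of vectors of $L$ that vanish on $I$. They vanish on $\cl I$, so
we may regard $L^I$ as a subspace of $\R^J$. For $v\in L^I$ we have on $M\setminus D$
\[
\sum_{i\in J}v_i\Big(\frac1{z_i}-\frac1{u_iz_i}\Big)=0 .
\]
By continuity this also holds at $p_1$ and $p_2$. Subtracting, we obtain
\begin{equation}\label{stratum}
\big(1/g_i(y_1)-1/g_i(y_2)\big)_{i\in J}\perp L^I .
\end{equation}
The family $(g_i|_{H'_I})_{i\in J}$ is saturated, and together with $s'$ it embeds $H'_I$.
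The image of its differential has the same sign vectors as $L^I$. Apply Proposition
\ref{solve} to two copies of this family, with the subspace $L^I$. At the point $y_1$, both
$1$ and $(g_i(y_2)/g_i(y_1))_{i\in J}$ satisfy \eqref{conditions}, the latter by
\eqref{stratum}. So they are equal, and $y_1=y_2$. (If $J$ is empty, this follows from
$s'(y_1)=s'(y_2)$.) There are finitely many $I$, so one neighbourhood of $0$ serves for all.

The same holds for $\Psi$. As $\mu$ and $\mu'$ are proper and surjective, $\Phi$ and $\Psi$
induce continuous, mutually inverse map germs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{End of Proof of Theorem \ref{main}}

We have seen that (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), and arrange that the two
models coincide. By Lemma \ref{modelconc} and Proposition \ref{descends},
\[
g\circ\mu'\circ\Phi=U\cdot F,\qquad F=f\circ\mu ,
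\]
where $U$ is a positive analytic function on $(M,Z)$. It remains to remove $U$. We use the
path method, compare \cite[Proposition 7.2]{fukui}. The flow must respect the fibres of
$\mu$ over the whole zero set of $f$, and not only over the origin.

\begin{lem}\label{unit}
There is an analytic automorphism $\phi$ of $(M,Z)$, obtained by integrating vector fields
tangent to $D$, such that $(UF)\circ\phi=F$ and $\mu\circ\phi=\mu$ on $D$.
\end{lem}

\begin{proof}
Put $F_\tau=U^\tau F$ for $\tau\in[0,1]$. Let $\mathcal V$ be the sheaf of logarithmic
vector fields $\xi$ on $(M,D)$ such that $d\mu(\xi)$ vanishes on $D$. It is coherent. For
such a field, $\xi F_\tau/F_\tau$ is analytic.

We first find, at each $p\in Z$, a germ $\xi\in\mathcal V_p$ with
$(\xi F_\tau/F_\tau)(p)>0$ for all $\tau$. Take coordinates at $p$ with
$D=\{t_1\cdots t_d=0\}$, and let $w^a_i$ be the order of $f_i\circ\mu$ along $t_a=0$. The
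germs $f_i\circ\mu$ are totally ordered by divisibility. So the nonempty sets
$\{i:w_i^a>0\}$, $a=1,\dots,d$, are nested. Say that the smallest one corresponds to $a=1$.
In the coordinates $((f_b)_{b\in B},s)$ of $\R^n$ consider the field
\[
\sum_{b\in B}w^1_b\,f_b\,\frac{\partial}{\partial f_b}.
\]
By Proposition \ref{smooth} it lifts to a logarithmic field $\xi$ near $p$. If $w_b^1>0$,
then $f_b\circ\mu$ is divisible by $t_1\cdots t_d$. Thus $\xi\in\mathcal V_p$. Evaluating the
basis of logarithmic forms, we see that $\xi$ and $t_1\partial/\partial t_1$ have the same value
at $p$ in the logarithmic tangent bundle. Hence
\[
(\xi F_\tau/F_\tau)(p)=\sum a_iw_i^1>0 .
\]

By Cartan's Theorem A \cite{cartan}, global sections of $\mathcal V$ generate each stalk. So
there are finitely many global sections such that at each point of $Z$ one of them satisfies
this inequality for all $\tau$. Combine them by a partition of unity on $Z$, and approximate
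the coefficients by analytic functions. We get a section $\xi$ of $\mathcal V$ with
$\xi F_\tau/F_\tau>0$ near $Z$ for all $\tau\in[0,1]$.

The time-dependent analytic field
\[
\eta_\tau=-\frac{\log U}{\xi F_\tau/F_\tau}\,\xi
\]
is a section of $\mathcal V$. Its flow $\phi_\tau$ preserves $D$ and satisfies
$\mu\circ\phi_\tau=\mu$ on $D$. It therefore preserves the compact set $Z$, and is defined near
$Z$ for all $\tau\in[0,1]$. By construction $F_\tau\circ\phi_\tau$ does not depend on $\tau$.
Take $\phi=\phi_1$.
\end{proof}

Since $\mu$ is proper and is an isomorphism off $D$, the automorphism $\phi$ induces a
homeomorphism germ of $(\R^n,0)$. Therefore $\Phi\circ\phi$ induces a blow-analytic
homeomorphism $h$, and $g\circ h=f$. Both $\Phi$ and $\phi$ change the pull-back of each factor
only by a positive unit. Lifting arcs to $M$, we see that $\ord g_i\circ h\circ\gamma=\ord
f_i\circ\gamma$ for every analytic arc $\gamma$. This ends the proof of Theorem \ref{main}. \qed

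%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolic germs. Proof of Theorem \ref{recognition}}

The images $h(H_i)$ are not known in advance to be analytic. Several of them might be sheets of
one irreducible germ, as are the two sheets of $z^2=x^4+y^4$. We exclude this by showing that
both $g$ and its discriminant have only real roots. We use Rellich's theorem \cite{rellich},
see also \cite{KuP}: if a monic polynomial depends analytically on one real parameter and has
only real roots, then its roots can be labelled by analytic functions.

We may assume that $n\ge2$. Put $y_i=f_i\circ h\inv$. These functions are continuous, and
analytic along analytic arcs, and
\[
g=(\omega\circ h\inv)\,y_1^{a_1}\cdots y_k^{a_k}.
\]
By \eqref{fukui} the multiplicity of $g$ is $m=\sum a_i$. Let $g_m$ be the initial form of $g$,
and call a vector $v$ \emph{non-characteristic} if $g_m(v)\ne0$. For such $v$ the germ $g$ has no
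zero on a truncated open cone around $v$. So the signs $\sigma_i(v)$ of the $y_i$ on this cone are
well defined and locally constant in $v$. On the line $\R v$ the order of $g$ is $m$, so each
$y_i$ has order one. Hence $\sigma_i(-v)=-\sigma_i(v)$.

\begin{lem}\label{hyperbolic}
Let $(x,z)\in\R^{n-1}\times\R$ be linear coordinates such that $v=\partial/\partial z$ is
non-characteristic. The Weierstrass polynomial of $g$ is
\[
P=\prod_i(z-\theta_i(x))^{a_i},
\]
where the $\theta_i$ are real valued, continuous, and analytic along analytic arcs. Moreover
$\sgn y_i=\sigma_i(v)\sgn(z-\theta_i(x))$.
\end{lem}

\begin{proof}
Fix a small $\epsilon>0$. Each $y_i$ has opposite signs at $(0,\pm\epsilon)$, and hence at
$(x,\pm\epsilon)$ for small $x$. So it has a zero on the segment joining these points. On this
segment $g$ has at most $m=\sum a_i$ zeros, counted with multiplicity. Thus each $y_i$ has exactly
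one zero $\theta_i(x)$, and this zero is simple. This gives the two formulae. The function
$\theta_i$ is bounded and has closed graph, so it is continuous.

Let $x(t)$ be an analytic arc. By Rellich's theorem the roots of $P(x(t),z)$ are given near any
$t_0$ by analytic functions. For one of them, say $\zeta$, the analytic function
$y_i(x(t),\zeta(t))$ has zeros accumulating at $t_0$. So it vanishes identically, and
$\theta_i(x(t))=\zeta(t)$.
\end{proof}

\begin{lem}\label{tangent}
The functions $\ell_i(w)=\frac{d}{dt}\theta_i(tw)|_{t=0}$ are linear and pairwise distinct.
\end{lem}

\begin{proof}
By Lemma \ref{hyperbolic}, $g_m(w,z)$ is a constant times $\prod(z-\ell_i(w))^{a_i}$. For
non-characteristic $(w,z)$ we have
\begin{equation}\label{sigma}
\sigma_i(w,z)=\sigma_i(v)\sgn(z-\ell_i(w)).
\end{equation}
Since $\sigma_i$ is locally constant, $\ell_i$ is continuous. Its graph $\Gamma_i$ is the
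intersection of the closures of $\{\sigma_i=+\}$ and $\{\sigma_i=-\}$. So $\Gamma_i$ is
semialgebraic and does not depend on the choice of $v$. It is therefore a graph in every
non-characteristic direction, which means that $g_m(p-p')=0$ for all $p,p'\in\Gamma_i$.

If $\Gamma_i$ had different tangent hyperplanes at two smooth points, the differences $p-p'$ would
fill an open set, and $g_m$ would vanish identically. Hence $\ell_i$ has constant gradient on a
dense open set. Being continuous and semialgebraic, with $\ell_i(0)=0$, it is linear.

Let $i\ne j$. As $H_i$ and $H_j$ are transversal, there are half-lines on which $f$ has order $m$
and $f_if_j$ has either prescribed sign. Their images under $h$ are arcs on which $g$ has order $m$.
So the velocity vectors of these arcs are non-characteristic, and $\sigma_i\sigma_j$ takes both
signs. By \eqref{sigma}, $\ell_i\ne\ell_j$.
\end{proof}

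\begin{proof}[Proof of Theorem \ref{recognition}]
Let $Q$ be the product of the distinct irreducible factors of $P$. The set $h(H_i\cap H_j)$ is
nowhere dense in $h(H_i)$, so the $\theta_i(x)$ are distinct for generic $x$. Hence
$Q=\prod(z-\theta_i(x))$. Its discriminant
\[
\Delta=\prod_{i<j}(\theta_i-\theta_j)^2
\]
is analytic.

By Lemma \ref{tangent} we can choose coordinates $x=(x',t)$ such that the numbers
$\ell_i(\partial/\partial t)$ are distinct. Then $\Delta(0,t)$ has order exactly $k(k-1)$. For small
real $x'$ each $\theta_i-\theta_j$ is analytic in $t$ and changes sign on a fixed small interval. So
$\Delta(x',t)$ has at least $k(k-1)$ real zeros there, counted with multiplicity. Thus for real $x'$
all the complex zeros of $\Delta(x',\cdot)$ near $0$ are real.

Now work in a small complex polydisc adapted to the Weierstrass polynomial of $\Delta$. For generic
real $x'$, the complex line $\{x'\}\times\mathbb C$ meets every irreducible component of
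$\{\Delta=0\}$, and meets this hypersurface only at smooth points and transversally. The polydisc is
simply connected. So the fundamental group of the complement of $\{\Delta=0\}$ is normally generated
by small loops in this line around the points of intersection.

These points are real. Near each of them the roots of $Q$ on the line are the holomorphic extensions
of the analytic functions $t\mapsto\theta_i(x',t)$. Hence the loops act trivially on the roots, and
the whole monodromy of $Q$ is trivial. By Riemann's extension theorem $Q=\prod(z-\zeta_i(x))$ with
$\zeta_i$ holomorphic. The $\zeta_i$ are real for real $x$, because all roots of $Q$ are. Therefore
$P$ is a product of powers of the nonsingular real germs $z-\zeta_i(x)$, and $g$ is split.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nc}]
Let $g$ be blow-analytically equivalent to $f=\omega\,x_1^{a_1}\cdots x_k^{a_k}$. By Theorem
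\ref{recognition}, $g$ is split. By Lemma \ref{signs} it has $k$ factors with the same exponents, and
$\Sigma_0(g)=\Sigma_0(f)=\{+,0,-\}^k$. So the $dg_i(0)$ are linearly independent, and the $g_i$ are
part of a system of coordinates.
\end{proof}

\end{document}
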